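\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{defi}{Definition}

\title[Gromov hyperbolicity of strictly $J$-convex regions]{An elementary proof of the Gromov hyperbolicity of strictly $J$-convex regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blanc-Centi's theorem that the Kobayashi metric of a strictly $J$-convex region is Gromov hyperbolic, with the geometric boundary as boundary at infinity. We check directly that geodesic triangles are thin, using one estimate on the projection of a geodesic along the normals.
\end{abstract}

\maketitle

\section{Introduction}
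The Kobayashi metric of an almost complex manifold is built from the pseudo-holomorphic discs that the manifold contains. It can rarely be computed. On a domain with a strictly $J$-plurisubharmonic defining function, however, its infinitesimal form is known up to a bounded factor \cite{GS,CGS}. L.~Blanc-Centi showed that this is enough to describe the geometry at large scale.

\begin{theo}[\cite{BC}]\label{main}
Let $J$ be an almost complex structure on $\R^{2n}$ and let $D\subset\R^{2n}$ be a strictly $J$-convex region, with Kobayashi metric $d_K$. Then $(D,d_K)$ is a proper geodesic metric space and is Gromov hyperbolic. Its Gromov boundary is $\partial D$: taking Euclidean limits of sequences defines a homeomorphism $\partial_GD\to\partial D$.
\end{theo}

As in \cite{BC}, the defining function is only of class $\mathcal C^2$. The statement in \cite{BC} also assumes that $n\ge2$ and that $\partial D$ is connected; we need neither assumption.

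For the standard structure the theorem goes back to Z.~Balogh and M.~Bonk \cite{BB}, and for $n=2$ to F.~Bertrand \cite{Be}. The proof in \cite{BC} starts from the Carnot--Carath\'eodory metric of $\partial D$, builds from it a geodesic hyperbolic metric on $D$, and compares the latter with $d_K$ by the method of \cite{BB}. F.~Bertrand and H.~Gaussier \cite{BG} carried this proof over to manifolds, and showed that for $n\ge 2$ a smooth region always has connected boundary.

Two later criteria avoid sub-Riemannian geometry, and both can be applied in the almost complex case. T.~Wang and A.~Zimmer \cite{WZ} found that hyperbolicity follows from the expansion of tangential lengths near the boundary. They prove a linear isoperimetric inequality by approximating and filling loops, and then quote the isoperimetric characterization of hyperbolic spaces. Under the same hypotheses, C.-Y.~Guo and H.-Y.~Wang \cite{GW} show that a weighted version of the metric is uniform, and then quote the theorem of M.~Bonk, J.~Heinonen and P.~Koskela \cite{BHK} on the hyperbolicity of uniform spaces. In each of \cite{BC,BG,WZ,GW}, hyperbolicity is obtained for an auxiliary metric and is brought back by quasi-isometric invariance, which rests on the Morse lemma.

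\bigskip

We also start from the expansion property of Wang and Zimmer, but we use none of these theorems and no auxiliary distance. If a geodesic stays well on the outer side of a hypersurface parallel to $\partial D$, then the length $L$ of its projection to that hypersurface satisfies $L\le L/2+\mathrm{const}$ (Lemma~\ref{key}). Thinness of triangles follows in one paragraph, and the same lemma identifies the boundary. This direct argument is the contribution of the present paper. Apart from the definitions, it takes from metric geometry only the Hopf--Rinow theorem. We also include a short proof of the known infinitesimal estimate, from two standard local facts about pseudo-holomorphic discs.

\bigskip

Section 2 fixes the metric vocabulary. Section 3 contains the argument just described, for a general infinitesimal metric on a domain of $\R^N$. In Section 4 we check its hypotheses for the Kobayashi metric.

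\section{Gromov hyperbolic spaces}
\subsection{Geodesics and triangles}
Our references are \cite{BH,GdH}. In a metric space $(X,d)$, we write $\ell(\gamma)$ for the length of a path $\gamma$. A {\em geodesic segment} is an isometric embedding of a compact interval, and $\langle x,y\rangle$ stands for any such segment from $x$ to $y$. The space is {\em geodesic} if these segments always exist, and {\em proper} if its closed balls are compact. By the Hopf--Rinow theorem, a proper length space is geodesic \cite[Proposition I.3.7]{BH}.

\begin{defi}
A geodesic triangle is {\em $\delta$-thin} if each point of each side lies within distance $\delta$ of the union of the other two sides. A geodesic space is {\em Gromov hyperbolic} if, for some $\delta$, all its geodesic triangles are $\delta$-thin.
\end{defi}

\noindent For geodesic spaces this is equivalent to the definition by the four-point inequality.

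\subsection{The boundary at infinity}
Let $X$ be geodesic with $\delta$-thin triangles, and fix $\omega\in X$. The {\em Gromov product} $(x,y)_\omega=\frac12(d(x,\omega)+d(y,\omega)-d(x,y))$ satisfies
\begin{equation}\label{product}
(x,y)_\omega\le d(\omega,\langle x,y\rangle)\le (x,y)_\omega+2\delta .
\end{equation}
The left half is the triangle inequality. For the right half, connectedness gives a point $w\in\langle x,y\rangle$ within $\delta$ of both $\langle\omega,x\rangle$ and $\langle\omega,y\rangle$. Then $d(\omega,w)+d(w,x)\le d(\omega,x)+2\delta$, and we add the same inequality for $y$.

A sequence $(x_i)$ {\em converges at infinity} if $(x_i,x_j)_\omega\to\infty$ as $i,j\to\infty$. The {\em Gromov boundary} $\partial_GX$ consists of these sequences, $(x_i)$ and $(y_i)$ being identified when $(x_i,y_i)_\omega\to\infty$. For $a,b\in\partial_GX$, let $(a,b)_\omega$ be the supremum of $\liminf\,(x_i,y_i)_\omega$ over all representatives. The sets $\{b:(a,b)_\omega>T\}$, $T>0$, form a base of neighbourhoods of $a$.

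\section{Expanding metrics on a bounded domain}
Let $D\subset\R^N$ be a bounded domain with $\mathcal C^2$ boundary and inner unit normal $\nu$. Fix $\epsilon>0$ so small that
$$\Phi(p,s)=p+s\,\nu(p)$$
is a $\mathcal C^1$ diffeomorphism from $\partial D\times[0,\epsilon]$ onto the collar $\{x\in\overline D:\dist(x,\partial D)\le\epsilon\}$, with $\dist(\Phi(p,s),\partial D)=s$. Here $\dist$ is the Euclidean distance. We set $\pi(\Phi(p,s))=p$. The {\em height} of a point $x\in D$ is
$$h(x)=\max\Big(0,\ \frac12\ln\frac{\epsilon}{\dist(x,\partial D)}\Big).$$
Thus high points are close to $\partial D$, and the sets $\{h\le u\}$ are compact. For $u>0$, the projection of the collar to the level $\{h=u\}$ is
$$P_u(x)=\Phi(\pi(x),\epsilon e^{-2u}).$$

Let $K:D\times\R^N\to[0,\infty)$ be upper semicontinuous, with $K(x,\lambda v)=|\lambda|K(x,v)$ for $\lambda\in\R$, and comparable to $\|v\|$ over each compact subset of $D$. Let $d(x,y)$ be the infimum of the {\em $K$-length} $\int K(\gamma,\gamma')$ over piecewise $\mathcal C^1$ curves from $x$ to $y$ in $D$. This is a length metric which induces the usual topology.

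\begin{theo}\label{general}
Assume that there is a constant $C\ge1$ such that, whenever $0<u<h(x)$ and $v\in\R^N$,
\begin{itemize}
\item[(a)] $|dh_x(v)|\le C\,K(x,v)$;
\item[(b)] $K(x,v)\le C\,|dh_x(v)|$ if $v$ is parallel to $\nu(\pi(x))$;
\item[(c)] $K\big(P_u(x),(dP_u)_x(v)\big)\le C\,e^{u-h(x)}K(x,v)$.
\end{itemize}
Then $(D,d)$ is proper, geodesic and Gromov hyperbolic, and taking Euclidean limits defines a homeomorphism $\partial_GD\to\partial D$.
\end{theo}

These hypotheses are a form of those of \cite[Theorem 3.1]{WZ}, where the hyperbolicity was first proved in this generality. The projections $P_u$ also appear in \cite{WZ,GW}.

\subsection{Projection of a geodesic}
Integrating (a) along curves and (b) along normal segments gives
\begin{align}
|h(x)-h(y)|&\le C\,d(x,y)&&(x,y\in D),\label{lip}\\
d(x,P_u(x))&\le C\,(h(x)-u)&&(0<u\le h(x)).\label{vert}
\end{align}
By \eqref{lip}, each ball lies in a compact set $\{h\le u\}$. So $(D,d)$ is proper, hence geodesic.

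If $h(x)-Cd(x,y)>u>0$, then by \eqref{lip} a curve from $x$ to $y$ whose $K$-length $l$ is close to $d(x,y)$ stays at height at least $h(x)-Cl>u$. Projecting such curves and using (c), we find
$$d(P_u(x),P_u(y))\le C\,e^{u-h(x)+Cd(x,y)}\,d(x,y).$$
Summing over finer and finer partitions yields
\begin{equation}\label{contract}
\ell(P_u\circ\gamma)\le C\int_I e^{u-h(\gamma(t))}\,dt
\end{equation}
for every path $\gamma:I\to\{h>u\}$ parametrized by arc length on a compact interval.

Set $A=\ln(4C)$ and $B=8C^2$.

\begin{lm}\label{key}
Let $u>0$. If a geodesic segment $\gamma$ lies in $\{h\ge u+A\}$, then $\ell(P_u\circ\gamma)\le B$.
\end{lm}

\begin{proof}
The length $L=\ell(P_u\circ\gamma)$ is finite by \eqref{contract}. Shift the parameter so that $\gamma(0)$ is a lowest point of $\gamma$. One can travel from $\gamma(0)$ to $\gamma(t)$ by going down to level $u$, following $P_u\circ\gamma$, and going up again. By \eqref{vert},
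$$|t|=d(\gamma(0),\gamma(t))\le L+2C\,\big(h(\gamma(t))-u\big).$$
In \eqref{contract}, use this inequality for $|t|>L$, and $h(\gamma(t))-u\ge A$ for $|t|\le L$. This gives
\[
L\le 2CLe^{-A}+2C\int_L^\infty e^{-(t-L)/(2C)}\,dt=\frac L2+4C^2.\qedhere
\]
\end{proof}

Playing an exponentially contracting projection against minimality is a classical device, familiar from the study of quasi-geodesics in real hyperbolic space. The conclusion is akin to the uniformity of quasihyperbolic geodesics \cite{GO,BHK}.

\subsection{Geodesic triangles}
Set $R=\max\big(2CA+4B,\ \diam_d\{h\le A\}\big)$.

\begin{prop}\label{thin}
Every geodesic triangle of $(D,d)$ is $2R$-thin.
\end{prop}

\begin{proof}
Let $x,y,z$ be the vertices and let $w\in\langle x,y\rangle$. Cut the triangle into the three arcs
$$\Gamma_1=\langle x,w\rangle,\qquad\Gamma_2=\langle w,y\rangle,\qquad\Gamma_3=\langle y,z\rangle\cup\langle z,x\rangle .$$
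Choose the arc on which the minimum of $h$ is largest, and call this minimum $m$. Extend the arc at its two ends, along the other two arcs, until the height first equals $m$. This happens on each of them, by the choice of $m$. We get a path in $\{h\ge m\}$, made of at most four geodesic segments, which passes through points $a_1\in\Gamma_1$, $a_2\in\Gamma_2$, $a_3\in\Gamma_3$ of height $m$.

These points are within $R$ of one another. This is clear if $m\le A$. If $m>A$, the projection of the path to level $m-A$ has length at most $4B$ by Lemma~\ref{key}, and each $a_j$ is within $CA$ of its projection by \eqref{vert}. Since $w$ lies between $a_1$ and $a_2$ on $\langle x,y\rangle$,
\[
d(w,a_3)\le d(w,a_1)+d(a_1,a_3)\le d(a_2,a_1)+d(a_1,a_3)\le 2R.\qedhere
\]
\end{proof}

\subsection{Identification of the boundary}
\begin{lm}\label{bdry}
For sequences $(x_i)$, $(y_i)$ in $D$, we have $(x_i,y_i)_\omega\to\infty$ if and only if $\dist(x_i,\partial D)\to0$ and $\|x_i-y_i\|\to0$.
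\end{lm}

\begin{proof}
Let $\gamma_i$ be a geodesic segment from $x_i$ to $y_i$, and let $m_i$ be the minimum of $h$ on $\gamma_i$. A subset of $D$ is $d$-bounded exactly when $h$ is bounded on it. So, by \eqref{product}, $(x_i,y_i)_\omega\to\infty$ if and only if $m_i\to\infty$.

Suppose that $m_i\to\infty$. For large $i$, the path $P_{m_i-A}\circ\gamma_i$ has length at most $B$ by Lemma~\ref{key}. Projecting it further to level $1$, we get from \eqref{contract}
$$d(P_1(x_i),P_1(y_i))\le CB\,e^{1+A-m_i}\to0 .$$
As $\pi$ is uniformly continuous on the compact set $\{h=1\}$, we have $\|\pi(x_i)-\pi(y_i)\|\to0$. The heights of $x_i$ and $y_i$ tend to infinity, so both points approach $\partial D$ and $\|x_i-y_i\|\to0$.

Conversely, suppose that $\dist(x_i,\partial D)\to0$ and $\|x_i-y_i\|\to0$, and fix $u>0$. For large $i$, both points are higher than $u+A$, and $d(P_u(x_i),P_u(y_i))\le1$ because $P_u$ is uniformly continuous on the collar. If $m_i\le u+A$, let $a$ and $b$ be the first and last points of $\gamma_i$ at height $u+A$. Lemma~\ref{key}, applied to the subsegments $\langle x_i,a\rangle$ and $\langle b,y_i\rangle$, and \eqref{vert} give
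$$d(a,b)\le E:=2CA+2B+1 .$$
The minimum $m_i$ is attained between $a$ and $b$, so $m_i\ge u-CE$ by \eqref{lip}. This also holds if $m_i>u+A$. Since $u$ is arbitrary, $m_i\to\infty$.
\end{proof}

By Lemma~\ref{bdry}, a sequence converges at infinity exactly when it has a Euclidean limit in $\partial D$, and two such sequences are identified exactly when their limits agree. This gives the bijection $\partial_GD\to\partial D$.

The lemma holds for arbitrary sequences, so it is uniform. For every $T$ there is $r>0$ such that $(x,y)_\omega>T$ whenever $x,y\in D$ lie in a Euclidean ball of radius $r$ centred on $\partial D$. For every $r>0$ there is $T$ such that $(x,y)_\omega>T$ implies $\|x-y\|<r$. Let $x$ and $y$ tend to $a,b\in\partial D$. The first statement shows that $\|a-b\|<r$ implies $(a,b)_\omega\ge T$, and the second that $(a,b)_\omega>T$ implies $\|a-b\|\le r$. Hence the two topologies agree, and Theorem~\ref{general} is proved.\qed

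\section{The Kobayashi metric of a strictly $J$-convex region}
\subsection{Pseudo-holomorphic discs}
An {\em almost complex structure} on $\R^{2n}$ is a smooth field $J$ of endomorphisms with $J^2=-\mathrm{Id}$. Let $\D_r=\{\zeta\in\C:|\zeta|<r\}$ and $\D=\D_1$. A $\mathcal C^1$ map $f:\D_r\to\R^{2n}$ is {\em $J$-holomorphic} if $df(i)=J\,df(1)$; such a map is smooth. For a domain $D$, the {\em infinitesimal Kobayashi metric} is
$$K(x,v)=\inf\{\alpha>0:\ \exists f:\D\to D\ \ J\text{-holomorphic},\ f(0)=x,\ df_0(1)=v/\alpha\}.$$
It satisfies $K(x,\lambda v)=|\lambda|K(x,v)$ for $\lambda\in\R$, and it is upper semicontinuous \cite{Kr}. The Kobayashi metric $d_K$ is its integrated form.

\begin{defi}
A bounded domain $D=\{\rho<0\}$ is a {\em strictly $J$-convex region} if $\rho$ is of class $\mathcal C^2$ near $\overline D$, $d\rho\ne0$ on $\partial D$, and the Levi form $\mathcal L^J\rho(v)=-d\eta(v,Jv)$, where $\eta=d\rho\circ J$, is positive definite on $\overline D$.
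\end{defi}

Fix such a region. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to positive factors depending only on $D$, $J$, $\rho$ and $\epsilon$. We use the following two facts, neither of which involves convexity.

\begin{itemize}
\item {\em Existence of small discs} (\cite{NW}; see \cite[Proposition 1.1]{IR} for the continuous dependence on the data, which gives uniformity on $\overline D$). There is $r_0>0$ such that, for all $x\in\overline D$ and $\|v\|=1$, some $J$-holomorphic $f:\D_{r_0}\to\R^{2n}$ satisfies $f(0)=x$, $df_0(1)=v$ and $\|f\|_{\mathcal C^2}\lesssim1$.
\item {\em Mean value inequality} (\cite[Lemma 4.3.1]{MS}, where compactness of the target serves only to bound $J$ and its derivatives; see also \cite[Proposition 4.1]{Z}). There is $\hbar>0$ such that, for any $r>0$, every $J$-holomorphic $f:\D_r\to\overline D$ with $\int_{\D_r}\|df\|^2<\hbar$ satisfies $\|df_0\|^2\lesssim r^{-2}\int_{\D_r}\|df\|^2$.
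\end{itemize}

\subsection{The infinitesimal estimate}
The next statement is the analytic input that \cite{BC,BG} quote from \cite{GS,CGS}. We prove it for completeness. Related Schwarz-type arguments can be found in \cite{IR,DF}.

\begin{prop}\label{estimate}
For all $x\in D$ and $v\in\R^{2n}$,
$$K(x,v)\asymp Q(x,v):=\frac{\|v\|}{|\rho(x)|^{1/2}}+\frac{|d\rho_x(v)|+|\eta_x(v)|}{|\rho(x)|}.$$
\end{prop}

\begin{proof}
Put $\tau=|\rho(x)|$, so that $\tau\lesssim1$. If $f$ is $J$-holomorphic with $f(0)=x$ and $df_0(1)=v$, then $\varphi=\rho\circ f$ satisfies
$$\varphi(0)=-\tau,\qquad\nabla\varphi(0)=(d\rho_x(v),\eta_x(v)),\qquad\Delta\varphi=\mathcal L^J\rho(df(1)).$$

{\em Upper bound.} Let $\|v\|=1$ and $Q=Q(x,v)$, and take for $f$ a small disc as above. After decreasing $r_0$, its image lies in a fixed compact neighbourhood of $\overline D$ on which $\rho$ is $\mathcal C^2$. Since $\tau Q^2\ge1$, Taylor's formula gives, with a uniform constant $M$,
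$$\varphi(\zeta)\le\tau\,\big(-1+Q|\zeta|+MQ^2|\zeta|^2\big).$$
For a small uniform $c>0$, we thus have $c/Q\le c\sqrt\tau\le r_0$ and $f(\D_{c/Q})\subset D$. Hence $K(x,v)\le Q/c$.

{\em Lower bound.} Now let $f:\D\to D$ be any $J$-holomorphic disc with $f(0)=x$, and put $v=df_0(1)$. We must show that $Q(x,v)\lesssim1$. Strict $J$-convexity gives $\Delta\varphi\asymp\|df\|^2$. As $\varphi<0$, Jensen's formula yields
$$\frac1{2\pi}\int_\D\ln\frac1{|\zeta|}\,\Delta\varphi\le\tau,\qquad\text{hence}\qquad\int_{\D_{2r}}\|df\|^2\lesssim\frac{\tau}{|\ln 2r|}\quad(0<r<\tfrac12).$$
Fix $r$, independent of $x$ and $f$, so small that the last integral is less than $\hbar$. The mean value inequality, on discs of radius $r$, gives $\|df\|^2\lesssim\tau$ on $\D_r$. In particular $\|v\|\lesssim\sqrt\tau$, and $0\le\Delta\varphi\lesssim\tau$ on $\D_r$.

Let $\psi$ be the convolution of $\mathbf 1_{\D_r}\Delta\varphi$ with $\frac1{2\pi}\ln|\zeta|$. This kernel and its gradient are locally integrable, so $|\psi|+\|\nabla\psi\|\le M'\tau$ on $\D_r$ with a uniform $M'$. The function $H=M'\tau+\psi-\varphi$ is positive and harmonic on $\D_r$. By Harnack's inequality, $\|\nabla H(0)\|\le2H(0)/r\lesssim\tau$. Therefore $\|\nabla\varphi(0)\|\lesssim\tau$, and $Q(x,v)\lesssim1$.
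\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition~\ref{estimate}, $K$ is comparable to $\|v\|$ over compact subsets of $D$. To check the other hypotheses of Theorem~\ref{general}, we write the estimate in collar coordinates (compare \cite[Lemma 3.1]{GW}). Let $x=\Phi(p,s)$ with $0<s<\epsilon$, and
$$v=d\Phi(\xi,\sigma)=\xi+\sigma\,\nu(p)+s\,d\nu_p(\xi),\qquad\xi\in T_p\partial D,\quad\sigma\in\R .$$
Then $|\rho(x)|\asymp s$ and $\|v\|\asymp\|\xi\|+|\sigma|$. The forms $d\rho$ and $\eta$ have $\mathcal C^1$ coefficients, so
\begin{align*}
d\rho_x(v)&=\sigma\,d\rho_p(\nu(p))+O(s\|v\|),\\
\eta_x(v)&=\eta_p(\xi)+\sigma\,\eta_p(\nu(p))+O(s\|v\|).
\end{align*}
The errors contribute $O(\|v\|)$ to $Q(x,v)$, which is at most a constant times the first term of $Q$. Since $|d\rho_p(\nu(p))|\asymp1$ and $|\eta_p(\nu(p))|\lesssim1$, we obtain
\begin{equation}\label{collar}
K(x,v)\asymp\frac{|\sigma|}{s}+\frac{\|\xi\|}{\sqrt s}+\frac{|\eta_p(\xi)|}{s}.
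\end{equation}

Now $|dh_x(v)|=|\sigma|/(2s)$, and $v$ is parallel to $\nu(p)$ exactly when $\xi=0$. This gives (a) and (b). For $0<u<h(x)$, the map $P_u$ keeps $p$ and $\xi$, replaces $\sigma$ by $0$, and replaces $s$ by $s'=\epsilon e^{-2u}>s$. It therefore multiplies the right-hand side of \eqref{collar} by at most $\sqrt{s/s'}=e^{u-h(x)}$. This gives (c), and Theorem~\ref{general} applies to $d=d_K$.\qed

\begin{thebibliography}{99}

\bibitem{BB} Z.~M. Balogh, M. Bonk, {\em Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. {\bf 75} (2000), 504--533.

\bibitem{Be} F. Bertrand, {\em Sharp estimates of the Kobayashi metric and Gromov hyperbolicity}, J. Math. Anal. Appl. {\bf 345} (2008); arXiv:0801.0505.

\bibitem{BG} F. Bertrand, H. Gaussier, {\em Gromov hyperbolicity of strongly pseudoconvex almost complex manifolds}, Proc. Amer. Math. Soc. {\bf 143} (2015); arXiv:1202.4985.

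\bibitem{BC} L. Blanc-Centi, {\em On the Gromov hyperbolicity of the Kobayashi metric on strictly pseudoconvex regions in the almost complex case}, arXiv:0803.1541 (2008).

\bibitem{BHK} M. Bonk, J. Heinonen, P. Koskela, {\em Uniformizing Gromov hyperbolic spaces}, Ast\'erisque {\bf 270} (2001).

\bibitem{BH} M.~R. Bridson, A. Haefliger, {\em Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{CGS} B. Coupet, H. Gaussier, A. Sukhov, {\em Some aspects of analysis on almost complex manifolds with boundary}, arXiv:math/0701576 (2007).

\bibitem{DF} B. Drinovec Drnov\v sek, F. Forstneri\v c, {\em Hyperbolic domains in real Euclidean spaces}, arXiv:2109.06943 (2021).

\bibitem{GS} H. Gaussier, A. Sukhov, {\em Estimates of the Kobayashi--Royden metric in almost complex manifolds}, Bull. Soc. Math. France {\bf 133} (2005), 259--273.

\bibitem{GO} F.~W. Gehring, B.~G. Osgood, {\em Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. {\bf 36} (1979), 50--74.

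\bibitem{GdH} \'E. Ghys, P. de la Harpe (eds.), {\em Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem{GW} C.-Y. Guo, H.-Y. Wang, {\em Gromov hyperbolicity of the Kobayashi distance via uniform spaces}, arXiv:2612.10583 (2026).

\bibitem{IR} S. Ivashkovich, J.-P. Rosay, {\em Schwarz-type lemmas for solutions of $\bar\partial$-inequalities and complete hyperbolicity of almost complex manifolds}, Ann. Inst. Fourier {\bf 54} (2004), 2387--2435.

\bibitem{Kr} B.~S. Kruglikov, {\em Existence of close pseudoholomorphic disks for almost complex manifolds and an application to the Kobayashi--Royden pseudonorm}, Funct. Anal. Appl. {\bf 33} (1999), 38--48.

\bibitem{MS} D. McDuff, D. Salamon, {\em $J$-holomorphic curves and symplectic topology}, Amer. Math. Soc. Colloq. Publ. 52, 2004.

\bibitem{NW} A. Nijenhuis, W.~B. Woolf, {\em Some integration problems in almost-complex and complex manifolds}, Ann. of Math. {\bf 77} (1963), 424--489.

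\bibitem{WZ} T. Wang, A. Zimmer, {\em Gromov hyperbolicity of intrinsic metrics from isoperimetric inequalities}, arXiv:2411.06579 (2024).

\bibitem{Z} A. Zinger, {\em Notes on $J$-holomorphic maps}, arXiv:1706.00331 (2017).

\end{thebibliography}

\end{document}
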